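\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mfhat}{\widehat{\mathcal{M}_f}}
\newcommand{\Curv}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\kn}{\owedge}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{cvt}[thm]{Convention}
\numberwithin{equation}{section}

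\title[Completion for curvature-weighted $L^2$ metrics]{The Completion of the Manifold of Riemannian Metrics with Respect to Curvature-Weighted $L^2$ Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection{Summary of results}

Fix a closed, connected, oriented $n$-manifold $M$. The space $\M$ of its smooth Riemannian metrics carries the $L^2$ metric $\|h\|_g^2=\int_M|h|_g^2\,\mu_g$, whose distance function we call $d$. Clarke \cite{thesis}, \cite[Thm.~5.17]{completion} proved that the completion of $(\M,d)$ is the space $\Mfhat$ of measurable, positive semidefinite, symmetric $2$-tensor fields of finite volume. Here two fields are identified if, at almost every point, they are equal or are both degenerate.

We extend this theorem to invariant metrics that depend on curvature,
\[
  \|h\|_{F,g}^2=\int_M F(\Rm_g,h)\,\mu_g .
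\]
By a \emph{weight} we mean a continuous, $O(n)$-invariant function $F(R,H)$ of an algebraic curvature tensor $R$ and a symmetric form $H$ on $\R^n$ that is a quadratic form in $H$ and satisfies $F(R,H)\ge m|H|^2$ for some $m>0$. Let $d_F$ be the resulting distance function. Our one further hypothesis is that $F$ grows subquadratically in the Weyl directions:
\begin{equation}\tag{W}\label{W}
  \liminf_{t\to\infty}t^{-2}F(R+tW,H)=0\quad\text{for all $R$, $H$ and all $W$ with $\Ric(W)=0$.}
\end{equation}
This holds for every weight if $n\le3$. In all dimensions it holds for every weight that depends on $R$ only through its Ricci tensor, however fast the weight grows.

Write $S(g)=\int_M\Scal_g\mu_g$ for the total scalar curvature and $E=\frac12\Scal\cdot g-\Ric$ for its $L^2$ gradient. We call $F$ \emph{heavy} if $n\ge3$ and $F(R,H)\ge c\ip{E(R)}{H}^2$ for some $c>0$, and \emph{light} otherwise. The main result is that exactly two completions occur.

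\begin{thm*}
Let $F$ be a weight satisfying \eqref{W}.
\begin{enumerate}
\item If $F$ is light, then $d_F$ is bi-Lipschitz equivalent to $d$, and the completion of $(\M,d_F)$ is $\Mfhat$.
\item If $F$ is heavy, then $g\mapsto(g,S(g))$ extends to a homeomorphism from the completion of $(\M,d_F)$ onto $\Mfhat\times\R$.
\end{enumerate}
\end{thm*}

So no penalty on the Ricci curvature, not even $F=e^{|\Ric|^2}|H|^2$, gives the limit tensors any regularity. The only information about curvature that survives in the completion is one real number.

The second result is an exact formula for $d_F$, valid for all these weights (Theorems \ref{thm:light} and \ref{thm:dist}). Two cases of it read as follows.

\begin{thm*}
\begin{enumerate}
\item If $F=\Phi(R)|H|^2$ is light and satisfies \eqref{W}, then $d_F=\sqrt{\inf\Phi}\;d$. This covers every weight of the form $\Phi(\Scal)|H|^2$.
\item Let $n\ge3$ and $F=(1+\alpha|E|^2)|H|^2$ with $\alpha>0$. Then $g\mapsto(g,S(g))$ maps $(\M,d_F)$ isometrically onto a dense subset of $\M\times\R$, equipped with the distance of the warped product metric $\|h\|_g^2+\alpha\,ds^2/\Vol(g)$.
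\end{enumerate}
\end{thm*}

For $n\ge3$, the weights $(1+|\Rm|^p)|H|^2$ thus have a sharp threshold. They give $d_F=d$ if $0<p<2$, and a strictly finer topology if $p\ge2$ (Corollary \ref{cor:threshold}).

The third result is an application to the space of metrics modulo diffeomorphisms.

\begin{thm*}
Let $F$ be heavy and satisfy \eqref{W}. Two orbits of the diffeomorphism group are at $d_F$-distance zero if and only if they have the same volume and the same total scalar curvature.
\end{thm*}

\subsection{Motivation}

Elements of $\Mfhat$ are too rough to define a geometry, so one would like a natural metric on $\M$ with a better completion. On the space of plane curves, the $L^2$ distance vanishes, and Michor and Mumford \cite{MM} repaired this with the curvature weight $1+A\kappa^2$. Motivated by such metrics on shape spaces, Bauer, Harms and Michor \cite[\S4.3]{BHM} introduced the weights $\Phi(\Scal)|H|^2$ on $\M$. Our results determine what this remedy achieves. A scalar curvature weight only multiplies the distance by a constant, while a heavy Ricci weight detects the Einstein--Hilbert action and nothing more.

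\subsection{Overview of previous work}

The $L^2$ metric goes back to Ebin \cite{Ebin}. After identifying its completion, Clarke \cite{cat0} computed $d$ explicitly and showed that the completion is CAT(0). Cavallucci \cite{Cav} gave a shorter proof, and Lenze \cite{Lenze} determined the isometries. Mio \cite{Mio} recently proved that the distance between two diffeomorphism orbits depends only on their volumes.

The closest extension of the completion theorem is due to Clarke and Rubinstein \cite{CR}, who multiply the $L^2$ metric by powers of the total volume. This affects the completion only at zero and infinite volume. Cavallucci and Su \cite{CS} treat an analogous metric on vector-valued one-forms. None of these metrics involves derivatives of the base point. For scalar curvature weights, \cite{BHM} derives the geodesic equation and a criterion for geodesic incompleteness. To our knowledge, neither the distance nor the completion was known for any weight that depends on curvature.

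Several of our tools are borrowed. Shortening paths by oscillations is an idea of Michor and Mumford \cite{MM}, which Shah \cite{Shah} used to compute distances for conformal metrics on curves. The envelope in Section \ref{sec:first} adapts relaxation by iterated laminates from the calculus of variations \cite{Dac}, and splitting a deformation into rank-one pieces goes back to Nash \cite{Nash}. That small, fast oscillations can change the total scalar curvature (Lemma \ref{lem:hidden}) is well known; compare Burnett \cite{Burnett} and Lohkamp \cite{Lohkamp}. We use Clarke's theorem as an input and do not reprove it.

\subsection{Outline of the paper}

Section \ref{sec:prelim} collects notation. In Section \ref{sec:first}, we show that $d_F$ sees the curvature along a path $g_t$ only through the function $\ip{E_{g_t}}{g_t'}$ on $M$. This settles the light case. In Section \ref{sec:transport}, we show that this function can be redistributed over $M$ at no cost, so that only its integral $\frac{d}{dt}S(g_t)$ matters. Section \ref{sec:completion} deduces the distance and the completion for heavy weights, and Section \ref{sec:super} contains the application.

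\subsection{Outlook}

We have not been able to remove \eqref{W} when $n\ge4$. For heavy weights that violate it, such as $(1+|\Rm|^2)|H|^2$, we prove that the topology differs from that of $d$, but we do not identify the completion. We make no claim about light weights that violate \eqref{W}. For $n\ge5$, one should expect the higher Lovelock functionals to appear as further coordinates when the weight grows fast enough.

\section{Preliminaries}\label{sec:prelim}

This section fixes our notation for curvature tensors and attaches to each weight the seminorm that will govern its distance function.

\subsection{Curvature tensors}

Let $\Sym$ and $\Curv$ be the spaces of symmetric bilinear forms and of algebraic curvature tensors on $\R^n$. We identify vectors with covectors and write $\xi\odot\eta=\frac12(\xi\otimes\eta+\eta\otimes\xi)$ and $\xi^2=\xi\otimes\xi$. The Kulkarni--Nomizu product $\kn\colon\Sym\times\Sym\to\Curv$ is normalized so that $e_1^2\kn e_2^2$ has sectional curvature $1$ on the $e_1e_2$-plane. It is symmetric, and $(\xi\odot\eta)\kn\xi^2=0$. Since sectional curvatures determine a curvature tensor, the tensors $\xi^2\kn\eta^2$ span $\Curv$.

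The linear map $E\colon\Curv\to\Sym$ vanishes if $n\le2$. If $n\ge3$, it is onto and has the same kernel as $\Ric$. For a unit vector $\xi$, the number $2E(R)(\xi,\xi)$ is the scalar curvature of the restriction $R|_{\xi^\perp}$. If $\Pi$ is the orthogonal projection onto $\xi^\perp$ and $B^\perp=\Pi B\Pi$, then
\begin{equation}\label{eq:E}
  E(B\kn\xi^2)=|\xi|^2\big((\tr B^\perp)\Pi-B^\perp\big).
\end{equation}

Suppose that, in a chart, $U(x,s)$ is a smooth symmetric tensor that is periodic in $s$, and $\xi$ is a constant covector. The coordinate formula for curvature shows that the metric $g+\eps^2U(x,\xi\cdot x/\eps)$ has curvature
\begin{equation}\label{eq:osc}
  \Rm_g-\tfrac12\,\partial_s^2U(x,\xi\cdot x/\eps)\kn\xi^2+O(\eps).
\end{equation}

\subsection{The seminorm of a weight}

\begin{dfn}
For $H\in\Sym$ and $p\in\R$, let
\[
  N(H,p)=\inf\Big\{\sum_i\sqrt{F(R_i,H_i)}\;\Big|\;\sum_iH_i=H,\ \ \sum_i\ip{E(R_i)}{H_i}=p\Big\},
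\]
the sums being finite. If $n\le2$, we consider only $p=0$.
\end{dfn}

This is a finite, $O(n)$-invariant seminorm, and
\begin{equation}\label{eq:N}
  N(H,p)\ge\sqrt m\,|H|,\qquad N\big(H,\ip{E(R)}{H}\big)^2\le F(R,H).
\end{equation}

\begin{lem}\label{lem:N}
\begin{enumerate}
\item If $F$ is light, then $N(H,p)=N(H,0)$. If moreover $F=\Phi(R)|H|^2$, then $N(H,0)=\sqrt{\inf\Phi}\,|H|$.
\item If $F$ is heavy, then $N$ is a norm. If $n\ge3$ and $F=(1+\alpha|E|^2)|H|^2$, then $N(H,p)^2=|H|^2+\alpha p^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For the first claim we may assume $n\ge3$. There are $R_i,H_i$ with $\ip{E(R_i)}{H_i}=1$ and $F(R_i,H_i)\to0$. Then $H_i\to0$, so
\[
  N(0,1)\le\sqrt{F(R_i,H_i)}+\sqrt{F(0,-H_i)}\to0 .
\]
The second claim follows from \eqref{eq:N} with $m=\inf\Phi$.

(2) We have $N(H,p)\ge\sqrt c\,|p|$, so $N$ is a norm. In the example, the lower bound follows from the Cauchy--Schwarz and triangle inequalities. The upper bound follows for $H\ne0$ by choosing $E(R)=pH/|H|^2$, and for $H=0$ by continuity.
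\end{proof}

\subsection{Conventions}

Invariant functions such as $F$ and $N$ are evaluated on tensors on $M$ in frames that are orthonormal for the metric at hand. We write $\|\cdot\|_g$ for the $L^2$ norm of functions as well as of tensors. A path $g_t$ is smooth on $M\times[0,1]$, and $g_t'$ is its $t$-derivative. Periodic functions have period $1$ unless they are trigonometric. By \emph{averaging} we mean the fact that $\int f(z,\lambda\cdot z)\,dz\to\int\!\int_0^1f(z,s)\,ds\,dz$ as $|\lambda|\to\infty$, for $f$ continuous and periodic in $s$, with $z$ ranging over a bounded measurable set.

We will use the standard formula $dS_g(h)=\int_M\ip{E_g}{h}\mu_g$. We will also use Clarke's estimate \cite[\S3.1]{thesis}
\begin{equation}\label{eq:vol}
  \Big|\frac{d}{dt}\sqrt{\Vol(g_t)}\Big|\le\frac{\sqrt n}{4}\|g_t'\|_{g_t},
\end{equation}
which follows from the Cauchy--Schwarz inequality and is an equality for paths of constant rescalings.

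\section{First metric properties of $(\M,d_F)$}\label{sec:first}

Here we replace $F$ by a smaller function $Q$ that defines the same distance and has many convexity properties. We then use linear algebra to bound $Q$ in terms of $N$.

\subsection{Relaxation of the energy}

Let $P\colon\Curv\times\Sym\to[0,\infty)$ be upper semicontinuous and $O(n)$-invariant, with $P(R,cH)=c^2P(R,H)$ for all $c\in\R$. The $P$-energy of a path is
\[
  \A_P(g_t)=\int_0^1\!\!\int_MP(\Rm_{g_t},g_t')\,\mu_{g_t}\,dt .
\]
As usual, $d_F(g_0,g_1)^2$ is the infimum of $\A_F$ over paths from $g_0$ to $g_1$. Define
\begin{equation}\label{eq:T}
  \T P(R,H)=\inf_{\xi,\omega,U}\int_0^1P\big(R-\tfrac12U''(s)\kn\xi^2,\;H+\omega U'(s)\big)\,ds,
\end{equation}
where $\xi\in\R^n$, $\omega\in\R$, and $U\colon\R\to\Sym$ is smooth and periodic. By Fatou's lemma, $\T P$ is an infimum of upper semicontinuous functions. So it has all the properties required of $P$, and $\T P\le P$.

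\begin{lem}\label{lem:relax}
$\A_P$ and $\A_{\T P}$ have the same infimum over the paths with given endpoints.
\end{lem}

\begin{proof}
Fix a path $g_t$ and $\kappa>0$. By upper semicontinuity, there is a continuous function $\psi>\T P(\Rm_{g_t},g_t')$ on $M\times[0,1]$ whose integral is less than $\A_{\T P}(g_t)+\kappa$.

The function $P$ is a decreasing limit of continuous invariant functions. So for each $z\in M\times(0,1)$ we can choose $\xi,\omega,U$ and a continuous invariant $P_z\ge P$ such that
\[
  \int_0^1P_z\big(\Rm_{g_t}-\tfrac12U''\kn\xi^2,\;g_t'+\omega U'\big)\,ds<\psi
\]
at $z$. Extend $\xi$ and $U$ with constant coefficients in a chart. The inequality persists on a small neighborhood $O_z$ of $z$.

Choose finitely many disjoint open sets $O_i\subset O_{z_i}$ such that the complement of their union contributes less than $\kappa$ to $\A_P(g_t)$. With cutoffs $\chi_i\in C_c^\infty(O_i,[0,1])$, put
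\[
  g_t^\eps=g_t+\eps^2\sum_i\chi_i\,U_i\Big(\frac{\xi_i\cdot x}{\eps}+\frac{\omega_it}{\eps^2}\Big).
\]
This path has the same endpoints as $g_t$. By \eqref{eq:osc}, its curvature and velocity on $O_i$ are
\[
  \Rm_{g_t}-\tfrac12\chi_iU_i''\kn\xi_i^2+O(\eps)\qquad\text{and}\qquad g_t'+\chi_i\omega_iU_i'+O(\eps^2).
\]
The leading terms are bounded independently of the cutoffs. We may therefore choose the cutoffs so that the sets $O_i\cap\{\chi_i<1\}$ together contribute less than $\kappa$ to $\A_P(g^\eps_t)$ for all small $\eps$. On $\{\chi_i=1\}$ we use $P\le P_{z_i}$ and averaging. The result is $\limsup_{\eps\to0}\A_P(g_t^\eps)\le\A_{\T P}(g_t)+3\kappa$.
\end{proof}

Let $Q$ be the decreasing limit of the functions $\T^kF$. By Lemma \ref{lem:relax} and monotone convergence, we have $\T Q=Q\le F$ and
\begin{equation}\label{eq:dQ}
  d_F(g_0,g_1)^2\le\A_Q(g_t)\quad\text{for every path $g_t$.}
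\end{equation}

\begin{lem}\label{lem:convex}
$Q$ is convex along all lines with direction $(0,K)$ or $(B\kn\xi^2,\,\eta\odot\xi)$, where $K,B\in\Sym$ and $\xi,\eta\in\R^n$. Consequently, $Q$ is continuous and $q_R:=\sqrt{Q(R,\cdot)}$ is a seminorm for each $R$.
\end{lem}

\begin{proof}
Let $Y$ be one of these directions, and let $f$ be smooth and periodic. We claim that $Q(Z)\le\int_0^1Q(Z+f''(s)Y)\,ds$ for all $Z$. In the first case, take $\xi=0$, $\omega=1$ and $U=f'K$ in \eqref{eq:T}. In the second, take $U=-2fB+\omega^{-1}f'\,\eta\odot\xi$ and let $\omega\to0$, using upper semicontinuity. Now let $f''$ converge boundedly and almost everywhere to a two-valued function of mean zero. This gives convexity.

The directions span $\Curv\times\Sym$, and a finite, separately convex function is continuous \cite[Ch.~2]{Dac}. Finally, the square root of a nonnegative, even, convex, $2$-homogeneous function is a seminorm.
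\end{proof}

\subsection{Pointwise estimates}

We begin with deformations of low rank.

\begin{lem}\label{lem:rank}
\begin{enumerate}
\item $q_R(\eta\odot\xi)$ is unchanged when $B\kn\xi^2$ is added to $R$.
\item For fixed $\xi\neq0$, the number $q_R(\xi^2)$ depends only on $R|_{\xi^\perp}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The function $(s,t)\mapsto Q(R+sB\kn\xi^2,\,t\,\eta\odot\xi)$ is convex on $\R^2$ and vanishes on the line $t=0$. Hence it is constant on every parallel line.

(2) By (1), $q_R((\xi+\eps\eta)\odot(\xi-\eps\eta))$ is unchanged when we add
\[
  \tfrac{1}{4\eps}B\kn(\xi+\eps\eta)^2-\tfrac1{4\eps}B\kn(\xi-\eps\eta)^2=B\kn(\xi\odot\eta)
\]
to $R$. Letting $\eps\to0$, we see that the same is true of $q_R(\xi^2)$. The tensors $B\kn(\xi\odot\eta)$ span the kernel of restriction to $\xi^\perp$.
\end{proof}

The next lemma is the only place where \eqref{W} enters directly.

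\begin{lem}\label{lem:nu}
Assume $n\ge3$ and \eqref{W}. There is a function $\nu$ on $\R$ such that $q_R(\xi^2)=\nu\big(E(R)(\xi,\xi)\big)$ for all $R$ and all unit vectors $\xi$.
\end{lem}

\begin{proof}
Let $\xi,\eta$ be orthonormal, and let $B$ be a traceless form on $\{\xi,\eta\}^\perp$, extended by zero. By \eqref{eq:E}, the tensor $W=B\kn(\xi^2-\eta^2)$ has $\Ric(W)=0$. Put $R_\eps=R+\eps^{-2}B\kn\xi^2$ and apply the seminorm $q_{R_\eps}$ to the identity
\[
  \xi^2=\tfrac12(\xi+\eps\eta)^2+\tfrac12(\xi-\eps\eta)^2-\eps^2\eta^2 .
\]
Lemma \ref{lem:rank}(1) gives
\[
  q_{R_\eps}(\xi^2)=q_R(\xi^2),\qquad
  \eps^2q_{R_\eps}(\eta^2)=\eps^2q_{R+\eps^{-2}W}(\eta^2)\le\eps^2\sqrt{F(R+\eps^{-2}W,\eta^2)}.
\]
By \eqref{W}, the last expression tends to zero along some sequence $\eps\to0$.

On the hyperplanes $(\xi\pm\eps\eta)^\perp$ we have $\xi^2=\eps^2\eta^2$, so $R_\eps$ and $R+B\kn\eta^2$ have the same restrictions to them. Lemma \ref{lem:rank}(2) and continuity now yield $q_R(\xi^2)\le q_{R+B\kn\eta^2}(\xi^2)$. Replacing $(R,B)$ by $(R+B\kn\eta^2,-B)$ shows that equality holds.

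A curvature tensor on $\xi^\perp$ that is orthogonal to all such $B\kn\eta^2$ has the same sectional curvature on any two planes with a common line. It therefore has constant curvature. Thus the $B\kn\eta^2$ span the scalar-flat curvature tensors on $\xi^\perp$, and $q_R(\xi^2)$ depends only on the scalar curvature of $R|_{\xi^\perp}$. By $O(n)$-invariance, the dependence is the same for all $\xi$.
\end{proof}

\begin{lem}\label{lem:bound}
Assume $n\ge3$ and \eqref{W}. Then $q_R(H)\le C\big(|H|+|\ip{E(R)}{H}|\big)$, where $C$ depends only on $F$.
\end{lem}

\begin{proof}
Write $E=E(R)$. First let $\xi,\eta$ be linearly independent with $E(\xi,\eta)=0$, and choose a unit vector $\zeta\perp\xi,\eta$. By \eqref{eq:E}, adding suitable multiples of $\zeta^2\kn\xi^2$ and $\zeta^2\kn\eta^2$ to $R$ makes $E$ vanish on the span of $\xi$ and $\eta$. This does not change $q_R(\xi\odot\eta)$. Since $4\,\xi\odot\eta=(\xi+\eta)^2-(\xi-\eta)^2$, Lemma \ref{lem:nu} gives
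\begin{equation}\label{eq:ranktwo}
  q_R(\xi\odot\eta)\le\tfrac12\big(|\xi|^2+|\eta|^2\big)\nu(0).
\end{equation}

Next we claim that
\begin{equation}\label{eq:perp}
  q_R(H)\le C|H|\quad\text{whenever }\ip EH=0 .
\end{equation}
If $E=0$, this follows by diagonalizing $H$, and the lemma follows too. Otherwise, let $e_i$ be an orthonormal eigenbasis of $E$ with eigenvalues $\lambda_i$, where $|\lambda_1|$ is maximal. Then
\[
  H=\sum_{i\ne j}H_{ij}\,e_i\odot e_j+\sum_{j>1}H_{jj}\Big(e_j^2-\frac{\lambda_j}{\lambda_1}e_1^2\Big).
\]
The first sum is controlled by \eqref{eq:ranktwo}. For the second, put $\xi_\pm=e_j\pm|\lambda_j/\lambda_1|^{1/2}e_1$. If $\lambda_j/\lambda_1>0$, the bracket equals $\xi_+\odot\xi_-$, and $E(\xi_+,\xi_-)=0$. If not, it equals $\frac12(\xi_+^2+\xi_-^2)$, and $E(\xi_\pm,\xi_\pm)=0$. In both cases its $q_R$-seminorm is at most $2\nu(0)$. This proves \eqref{eq:perp}.

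Applying \eqref{eq:perp} with $E=\lambda e_1^2+e_2^2$ and $H=e_1^2-\lambda e_2^2$ shows that $\nu(\lambda)\le C(1+|\lambda|)$. Finally, let $E\ne0$ and $H$ be arbitrary, and put $p=\ip EH$. Then $H-(p/\lambda_1)e_1^2$ is orthogonal to $E$, and $|p/\lambda_1|\le\sqrt n|H|$. Hence
\[
  q_R(H)\le C|H|+|p/\lambda_1|\,\nu(\lambda_1)\le C'(|H|+|p|).\qedhere
\]
\end{proof}

Convexity improves this rough bound to a sharp one.

\begin{prop}\label{prop:Q}
If \eqref{W} holds, then $q_R(H)\le N\big(H,\ip{E(R)}{H}\big)$.
\end{prop}

\begin{proof}
Suppose $n\le2$. Then $q_R(\xi^2)$ is independent of $R$ by Lemma \ref{lem:rank}(2). So $Q(\cdot,H)$ is bounded, and by Lemma \ref{lem:convex} it is constant. Thus $q_R$ is a single seminorm lying below every $\sqrt{F(R,\cdot)}$, which proves the claim.

Suppose $n\ge3$. Fix $H\ne0$ and let $\ell(R)=\ip{E(R)}H$, a nonzero functional on $\Curv$. By Lemma \ref{lem:bound}, $Q(\cdot,H)$ is bounded on each level set of $\ell$. By convexity, it is invariant under translation by elements of $V_\xi\cap\ker\ell$, where $V_\xi=\Sym\kn\xi^2$.

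These subspaces span $\ker\ell$. Indeed, if a functional $\ell'$ annihilates all of them, then $\ell'=c_\xi\ell$ on $V_\xi$ for some numbers $c_\xi$. We have $c_\xi=c_\eta$ whenever the nonzero polynomial $\ell(\xi^2\kn\eta^2)$ does not vanish. Any two generic $\xi$ have such an $\eta$ in common, so $c_\xi$ is constant on a dense set. Hence $\ell'$ is a multiple of $\ell$.

We conclude that $q_R(H)=\tilde q\big(H,\ip{E(R)}H\big)$ for a continuous function $\tilde q$ on $(\Sym\setminus\{0\})\times\R$. If $H_1,H_2$ are linearly independent, then one $R$ realizes any prescribed values $p_i=\ip{E(R)}{H_i}$. Therefore
\[
  \tilde q(H_1+H_2,p_1+p_2)\le\tilde q(H_1,p_1)+\tilde q(H_2,p_2).
\]
By induction and continuity, this subadditivity extends to all finite sums with $H_i\ne0$ and $\sum H_i\ne0$. The claim now follows from $Q\le F$ and the definition of $N$.
\end{proof}

\subsection{The completion for light weights}

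Assume \eqref{W}. We apply \eqref{eq:dQ} and Proposition \ref{prop:Q} to the pieces of a subdivision of a path, and let the mesh tend to zero. This gives
\begin{equation}\label{eq:length}
\begin{aligned}
  d_F(g_0,g_1)&\le\int_0^1\big\|N\big(g_t',\ip{E_{g_t}}{g_t'}\big)\big\|_{g_t}dt\\
  &\le C_0\int_0^1\Big(\|g_t'\|_{g_t}+\|\ip{E_{g_t}}{g_t'}\|_{g_t}\Big)dt,
\end{aligned}
\end{equation}
where $C_0$ depends only on $F$. By \eqref{eq:N}, the first integral is at most the $F$-length of the path. Its infimum is thus exactly $d_F(g_0,g_1)$. Together with Lemma \ref{lem:N}(1) and Clarke's theorem, this proves the following.

\begin{thm}\label{thm:light}
Let $F$ be light and satisfy \eqref{W}. Then $d_F$ is the distance function of the Finsler metric $h\mapsto\|N(h,0)\|_g$. It is bi-Lipschitz equivalent to $d$, so the completion of $(\M,d_F)$ is $\Mfhat$. If $F=\Phi(R)|H|^2$, then $d_F=\sqrt{\inf\Phi}\;d$.
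\end{thm}

\begin{cor}
For every continuous $\Phi\colon\R\to(0,\infty)$, the metric $\int_M\Phi(\Scal_g)|h|_g^2\mu_g$ has distance function $\sqrt{\inf\Phi}\;d$. In particular, its distance vanishes identically if $\inf\Phi=0$.
\end{cor}

\begin{proof}
If $\inf\Phi>0$, we have a weight satisfying \eqref{W}. It is light, because for $n\ge3$ the map $E$ is unbounded on $\{\Scal=0\}$. If $\inf\Phi=0$, compare with $\Phi+\eps$.
\end{proof}

\section{Redistributing the variation of scalar curvature}\label{sec:transport}

The aim of this section is to replace $\ip{E_{g_t}}{g_t'}$ in \eqref{eq:length} by an arbitrary function with the same integral.

\begin{cvt}
In this section, $n\ge3$ and \eqref{W} holds. We fix a chart $(x_1,\dots,x_n)$ that maps an open set of full measure in $M$ onto $\R^n$. (The complement of a cut locus will do, since it is diffeomorphic to a star-shaped open set.) We identify the domain of the chart with $\R^n$.
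\end{cvt}

\subsection{The infinitesimal distance}

For $g\in\M$ and a smooth symmetric tensor field $h$, put
\[
  [h]_g=\limsup_{\bar g\to g,\ \tau\downarrow0}\frac{d_F(\bar g,\bar g+\tau h)}{\tau},
\]
where $\bar g\to g$ in the $C^\infty$ topology.

\begin{lem}\label{lem:inf}
\begin{enumerate}
\item $[\,\cdot\,]_g$ is a seminorm, and
\[
  [h]_g\le\|N(h,\ip{E_g}h)\|_g\le C_0\big(\|h\|_g+\|\ip{E_g}h\|_g\big).
\]
\item $d_F(g_0,g_1)\le\int_0^1[g_t']_{g_t}\,dt$ for every path.
\item If the smooth tensor fields $k_\eps$ are bounded in $C^2$ and tend to zero uniformly, then
\[
  [h]_g\le\limsup_{\bar g\to g}\ \limsup_{\eps\to0}\ [h]_{\bar g+k_\eps}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Since the base point varies in the definition, (1) follows from the symmetry and triangle inequality of $d_F$, together with \eqref{eq:length}. Note also that $[h]_g$ is upper semicontinuous in $(g,h)$.

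For (2), the function $t\mapsto d_F(g_0,g_t)$ is Lipschitz. Its upper right derivative is at most $[g_t']_{g_t}$, because $d_F(g_t+\tau g_t',g_{t+\tau})=O(\tau^2)$.

For (3), observe that $d_F(\hat g,\hat g+k_\eps)\to0$ for each $\hat g\in\M$, since curvature stays bounded along the connecting segments. By (2) and Fatou's lemma, which applies by (1),
\[
  d_F(\bar g,\bar g+\tau h)=\lim_{\eps\to0}d_F(\bar g+k_\eps,\bar g+\tau h+k_\eps)\le\int_0^\tau\limsup_{\eps\to0}\,[h]_{\bar g+th+k_\eps}\,dt .
\]
Divide by $\tau$ and pass to the limit.
\end{proof}

\subsection{Transport along coordinate lines}

Call a smooth periodic function $v$ a \emph{$\theta$-profile} if $|v''|\le1$ everywhere and $|v''|=1$ outside a set of measure at most $\theta$ in each period. Smoothing a square wave shows that these exist for every $\theta>0$.

The next proposition is the central construction. The idea is that a uniformly small change of rank one is cheap, however rough it is. We use such a change to create thin layers in which $E$ is very large, with alternating signs. We then slide the layers against each other by a $C^1$-small diffeomorphism. This adds a prescribed divergence to $\ip{E}{g'_t}$.

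\begin{prop}\label{prop:transport}
Let $j\ne k$ and $f,J\in C_c^\infty(\R^n)$. Then for every $g\in\M$,
\[
  [f\,dx_k^2]_g\le C_0\bigg(\|f\,dx_k^2\|_g+\Big\|fE_g^{kk}-\frac{\partial_jJ}{\sqrt{\det g}}\Big\|_g\bigg).
\]
\end{prop}

\begin{proof}
Renumber the coordinates so that $k=1$ and $j=3$. The right-hand side is continuous in $g$. So it suffices to show, for every path of metrics $g_t=\bar g+tf\,dx_1^2$ with $0\le t\le\tau$, that
\begin{equation}\label{eq:goal}
  d_F(g_0,g_\tau)\le C_0\int_0^\tau\bigg(\|f\,dx_1^2\|_{g_t}+\Big\|fE_{g_t}^{11}-\frac{\partial_3J}{\sqrt{\det g_t}}\Big\|_{g_t}\bigg)dt .
\end{equation}

\emph{Step 1: dependence of curvature on the lapse.} In this proof, $i,l$ range over $2,\dots,n$ and $a,c$ over $1,\dots,n$, and repeated indices are summed. Write $g_t=g[u_t]$, where
\[
  g[u]=u^2dx_1^2+\gamma_{il}(dx_i+\beta_i\,dx_1)(dx_l+\beta_l\,dx_1)
\]
and $\gamma,\beta$ do not depend on $t$. The level sets of $x_1$ have metric $\gamma$ and unit normal $Z/u$, where $Z=\partial_1-\beta_i\partial_i$. Their second fundamental form is $K/u$, where $K=\frac12(\partial_1\gamma-L_\beta\gamma)$ does not depend on $u$.

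By the Gauss equation, the tangential components of the curvature of $g[u]$ contain no derivative of $u$. In particular,
\begin{equation}\label{eq:E11}
  E^{11}_{g[u]}\ \text{ is a smooth function of $x$ and $u(x)$ alone.}
\end{equation}
By the Codazzi equation, the components with one normal index are affine in $du$. By the Riccati equation, the components with two normal indices form the tensor
\[
  -u^{-1}\nabla_\gamma^2u-u^{-1}L_Z(K/u)+u^{-2}K^2 .
\]
Thus $E_{g[u]}$ equals the tangential tensor $u^{-1}(\nabla^2_\gamma u-(\tr_\gamma\nabla_\gamma^2u)\gamma)$, up to terms affine in $du$. Put $\rho=\sqrt{\det\gamma}$ and $\gamma^{1l}=0$. The densities $T^a[u]=\sqrt{\det g[u]}\,(E_{g[u]})^a{}_3$ then have the form
\begin{equation}\label{eq:Ta}
  T^a[u]=\rho\big(\gamma^{al}\partial_l\partial_3u-\delta^a_3\,\gamma^{il}\partial_i\partial_lu\big)+b^{ac}(x,u)\,\partial_cu+b^a(x,u)
\end{equation}
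with smooth coefficients. Since $E$ is divergence-free, every vector field $X=X^3\partial_3$ satisfies
\begin{equation}\label{eq:div}
  \ip{E_{g[u]}}{L_Xg[u]}\sqrt{\det g[u]}=2\,\partial_a\big(T^a[u]X^3\big).
\end{equation}

\emph{Step 2: the layers.} Solve the linear ordinary differential equation
\begin{equation}\label{eq:ode}
  \rho\gamma^{22}\,\partial_3A_t+b^{22}(x,u_t)\,A_t=0,\qquad A_t|_{x_3=0}=1 .
\end{equation}
Multiply the solution by a cutoff equal to $1$ near the support of $J$. We obtain a compactly supported function $A_t$, smooth in $(x,t)$, that is positive and solves the equation near the support of $J$. For a $\theta$-profile $v$, a large $\Lambda$ and a small $\delta$, set
\[
  \hat u_t=u_t+\Lambda\delta A_t\,v(x_2/\delta),\qquad \hat g_t=g[\hat u_t],\qquad
  X_t=\frac\delta\Lambda\,\frac{J\,v''(x_2/\delta)}{2\rho\gamma^{22}A_t}\,\partial_3 .
\]
Below, constants in $O(\cdot)$ may depend on $v$ but not on $\Lambda$ or $\delta$. Constants in $O_\Lambda(\cdot)$ may also depend on $\Lambda$. From \eqref{eq:Ta},
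\begin{align*}
  T^3[\hat u_t]&=-\Lambda\delta^{-1}\rho\gamma^{22}A_t\,v''+O_\Lambda(1),\\
  T^2[\hat u_t]&=T^2[u_t]+\Lambda v'\big(\rho\gamma^{22}\partial_3A_t+b^{22}(x,u_t)A_t\big)+O_\Lambda(\delta),\\
  T^a[\hat u_t]&=O_\Lambda(1)\qquad(a\ne2,3).
\end{align*}
The middle term of $T^2$ vanishes near the support of $J$, by \eqref{eq:ode}. Each remainder is the indicated power of $\delta$ times a smooth function of $(x,t,x_2/\delta,\delta)$ that is periodic in its third argument. So it keeps its order under $\partial_a$ for $a\ne2$, and loses one power of $\delta$ under $\partial_2$. Now \eqref{eq:div} gives
\[
  \ip{E_{\hat g_t}}{L_{X_t}\hat g_t}\sqrt{\det\hat g_t}=-(v'')^2\,\partial_3J+O(\Lambda^{-1})+O_\Lambda(\delta).
\]
We also have $L_{X_t}\hat g_t=O(\Lambda^{-1})+O_\Lambda(\delta)$ and $\hat g_t'=(f+O_\Lambda(\delta))\,dx_1^2$. By \eqref{eq:E11},
\[
  \ip{E_{\hat g_t}}{\hat g_t'}=fE^{11}_{g_t}+O_\Lambda(\delta).
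\]

\emph{Step 3: the path.} Let $\varphi_t$ be the flow of $X_t$. The path $\varphi_t^*\hat g_t$ has velocity $\varphi_t^*(\hat g_t'+L_{X_t}\hat g_t)$. By \eqref{eq:length}, diffeomorphism invariance and Step 2,
\begin{multline*}
  d_F(\hat g_0,\varphi_\tau^*\hat g_\tau)\le C_0\int_0^\tau\bigg(\|f\,dx_1^2\|_{g_t}+\Big\|fE_{g_t}^{11}-\frac{v''(x_2/\delta)^2\,\partial_3J}{\sqrt{\det g_t}}\Big\|_{g_t}\bigg)dt\\+O(\Lambda^{-1})+O_\Lambda(\delta).
\end{multline*}
It remains to correct the endpoints. The segment from $g_t$ to $\hat g_t$ has velocity $O_\Lambda(\delta)\,dx_1^2$, so \eqref{eq:length} and \eqref{eq:E11} give $d_F(g_t,\hat g_t)=O_\Lambda(\delta)$. Hence also $d_F(\varphi_\tau^*\hat g_\tau,\varphi_\tau^*g_\tau)=O_\Lambda(\delta)$. Finally, the path $t\mapsto\varphi_t^*g_\tau$ shows that
\[
  d_F(g_\tau,\varphi_\tau^*g_\tau)\le\int_0^\tau\|L_{X_t}g_\tau\|_{F,g_\tau}\,dt=O(\Lambda^{-1}).
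\]
Letting $\delta\to0$, then $\Lambda\to\infty$, and then $\theta\to0$ proves \eqref{eq:goal}.
\end{proof}

\subsection{An estimate independent of curvature}

We now combine transports in all $n$ coordinate directions. Put $\psi=x_1+\dots+x_n$. Given $g\in\M$, a function $b\in C_c^\infty(\R^n)$ and a smooth periodic $v$, we will apply Lemma \ref{lem:inf}(3) to the metrics
\begin{equation}\label{eq:conf}
  \tilde g=\bar g-2\eps^2\,b\,v(\psi/\eps)\,g .
\end{equation}
By \eqref{eq:osc} and \eqref{eq:E},
\begin{equation}\label{eq:confE}
  E_{\tilde g}=E_g+b\,v''(\psi/\eps)\,\Psi+o(1),\qquad\Psi:=(n-2)\big(|d\psi|_g^2\,g-d\psi^2\big).
\end{equation}
Here and below, $o(1)$ refers to the uniform limit $\eps\to0$, followed by $\bar g\to g$.

\begin{prop}\label{prop:rough}
Let $Y\subset\R^n$ be a bounded open coordinate cube, and let $K\ge1$. There is a constant $C=C(F,Y,K)$ with the following property. If $h$ is compactly supported in $Y$ and the eigenvalues of $(g_{ab})$ lie in $[K^{-1},K]$ on $Y$, then
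\[
  [h]_g\le C\big(\|h\|_g+|dS_g(h)|\big).
\]
\end{prop}

\begin{proof}
The constants $c,C>0$ depend only on $F$, $Y$ and $K$. On $Y$ we have $\Psi^{kk}=(n-2)|d\psi\wedge dx_k|^2_g\ge c$ for each $k$. In \eqref{eq:conf}, let $v$ be a $\theta$-profile, and let $b$ equal a constant $\Lambda$ on $Y$. Choose $\Lambda$ large in terms of $\sup|E_g|$, independently of $\theta$. For $\bar g$ near $g$ and small $\eps$, we then have on $Y$
\[
  |E_{\tilde g}|\le C\Lambda,\qquad |E_{\tilde g}^{kk}|\ge c\Lambda\ \text{ wherever }|v''(\psi/\eps)|\ge\tfrac12 .
\]

Let $P=\ip{E_{\tilde g}}h_{\tilde g}\sqrt{\det\tilde g}$, so that $|P|\le C\Lambda|h|$. We decompose $P$ as in the Poincar\'e lemma with compact supports. Fix bump functions $\beta_j(x_j)$ of integral $1$ on the sides of $Y$, and let $\pi_jP=\beta_j(x_j)\int P\,dx_j$. Then
\[
  P=dS_{\tilde g}(h)\prod_j\beta_j+\sum_jP_j,\qquad P_j=(1-\pi_j)\pi_{j-1}\cdots\pi_1P .
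\]
Each $P_j$ has integral zero along the $x_j$-lines, so $P_j=\partial_jJ_j$ with $J_j\in C_c^\infty(Y)$. Moreover, $\|P_j\|_{L^r}\le C\Lambda\|h\|_{L^r}$ for $r=2$ and $r=\infty$.

Let $\vartheta$ be a smooth periodic function of $\psi/\eps$ with values in $[0,1]$, equal to $1$ where $|v''|=1$ and supported where $|v''|>\frac12$. For each $j$, choose $k\ne j$ and put
\[
  h_j=\frac{\vartheta P_j}{E_{\tilde g}^{kk}\sqrt{\det\tilde g}}\,dx_k^2 .
\]
The factors of $\Lambda$ cancel, so $\|h_j\|_{\tilde g}\le C\|h\|_g$. Proposition \ref{prop:transport} and Lemma \ref{lem:inf}(1) give, respectively,
\begin{align*}
  [h_j]_{\tilde g}&\le C\big(\|h\|_g+\|(1-\vartheta)P_j\|_{L^2}\big),\\
  \Big[h-\sum_jh_j\Big]_{\tilde g}&\le C\Big(\|h\|_g+|dS_{\tilde g}(h)|+\sum_j\|(1-\vartheta)P_j\|_{L^2}\Big).
\end{align*}
By averaging, $\|(1-\vartheta)P_j\|_{L^2}\le C\Lambda\sqrt\theta\,\|h\|_{L^\infty}+o(1)$. Since $v''$ has mean zero, we also have $dS_{\tilde g}(h)=dS_g(h)+o(1)$. Adding the estimates and applying Lemma \ref{lem:inf}(3), we get
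\[
  [h]_g\le C\big(\|h\|_g+|dS_g(h)|+\Lambda\sqrt\theta\,\|h\|_{L^\infty}\big).
\]
Now let $\theta\to0$.
\end{proof}

\subsection{The sharp estimate}

The constant in Proposition \ref{prop:rough} involves no derivatives of $g$. This allows us to prescribe the curvature on most of $M$ and to pay almost nothing on the rest.

\begin{dfn}
For $\sigma\in\R$, let
\[
  \Ncal_g(h,\sigma)=\inf\Big\{\|N(h,p)\|_g\;\Big|\;p\in L^2(M),\ \int_Mp\,\mu_g=\sigma\Big\}.
\]
\end{dfn}

\begin{prop}\label{prop:sharp}
For all $g$ and $h$, we have $[h]_g\le\Ncal_g(h,dS_g(h))$.
\end{prop}

\begin{proof}
We must show that $[h]_g\le\|N(h,\ip{E_g}h+r)\|_g$ for every $r\in L^2(M)$ of mean zero. For fixed $g$, both sides are $L^2$-continuous in $(h,r)$, by Lemma \ref{lem:inf}(1). So we may assume that $h$ and $r$ are compactly supported in a cube $Y$.

We may also assume that $\ip\Psi h\ne0$ almost everywhere on the support of $r$. Indeed, if $\chi\in C_c^\infty(Y)$ equals $1$ there, then $h+s\chi g$ has this property for all but countably many $s$, because $\tr_g\Psi>0$.

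In \eqref{eq:conf}, take any $b\in C_c^\infty(Y)$. Given $\theta>0$, choose smooth periodic functions $v$ and $\vartheta$ such that $0\le\vartheta\le1$, $\vartheta=1$ outside a set of measure $\theta$ in each period, and $v''=1$ on the support of $\vartheta$. We evaluate them at $\psi/\eps$. By Lemma \ref{lem:inf}(1) and \eqref{eq:confE},
\[
  [\vartheta h]_{\tilde g}\le\big\|N\big(h,\ip{E_g}h+b\ip\Psi h\big)\big\|_g+o(1).
\]
To $(1-\vartheta)h$ we apply Proposition \ref{prop:rough} at $\tilde g$. The mean of $(1-\vartheta)v''$ is $-\int_0^1\vartheta\in[-1,0]$, so averaging gives
\[
  [(1-\vartheta)h]_{\tilde g}\le C\Big(\sqrt\theta\,\|h\|_g+\theta\,|dS_g(h)|+\Big|\int_Mb\ip\Psi h\,\mu_g\Big|\Big)+o(1),
\]
with $C$ independent of $b$ and $\theta$. Add the two estimates, use Lemma \ref{lem:inf}(3), and let $\theta\to0$. We obtain
\[
  [h]_g\le\big\|N\big(h,\ip{E_g}h+b\ip\Psi h\big)\big\|_g+C\Big|\int_Mb\ip\Psi h\,\mu_g\Big|.
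\]
Finally, choose a sequence of functions $b$ with $b\ip\Psi h\to r$ in $L^2$.
\end{proof}

\section{The completion of $\M$ for heavy weights}\label{sec:completion}

From now on, $F$ is heavy. We regard $\Ncal$ as a Finsler metric on $\M\times\R$, so that a path $(g_t,s_t)$ has length $\int_0^1\Ncal_{g_t}(g_t',s_t')\,dt$. Let $D_F$ be its distance function, and let $\iota(g)=(g,S(g))$. We first identify $d_F$ with $D_F$ and then complete the latter.

\subsection{The distance function}

The graph of $S$ can follow any path in $\M\times\R$, in the following sense.

\begin{lem}\label{lem:hidden}
Let $(g_t,s_t)$ be a smooth path in $\M\times\R$. There are paths $g_t^\eps$ such that $g^\eps_t\to g_t$ and $(g_t^\eps)'\to g_t'$ uniformly on $M\times[0,1]$, and $S(g_t^\eps)\to s_t$ in $C^1[0,1]$. If $s_t=S(g_t)$ for $t$ near $0$ and $1$, they can be chosen with the same endpoints as $g_t$.
\end{lem}

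\begin{proof}
Fix a nonzero cutoff $\chi$ in a chart and put
\[
  g_t^\eps=g_t+\eps\chi\sin(x_3/\eps)\,U_t,\qquad U_t=a(t)\,dx_1^2+b(t)\,dx_2^2 .
\]
Up to a coordinate divergence, $\Scal_g\sqrt{\det g}$ equals
\[
  \sqrt{\det g}\;g^{ij}\big(\Gamma^k_{il}\Gamma^l_{jk}-\Gamma^k_{ij}\Gamma^l_{kl}\big),
\]
which is a quadratic form in $\partial g$. In the notation of \eqref{eq:E}, its value at $\partial g=\xi\otimes U$ is $\frac14|\xi|^2\big((\tr U^\perp)^2-|U^\perp|^2\big)\sqrt{\det g}$. For $\xi=dx_3$ and $U=U_t$, this is $\frac12ab\,|dx_1\wedge dx_2\wedge dx_3|^2\sqrt{\det g}$.

It follows that $S(g_t^\eps)-S(g_t)$ is the integral of a smooth function of $(x,t,x_3/\eps,\eps)$ that is compactly supported in $x$ and periodic in its third argument. Averaging this function and its $t$-derivative gives, in $C^1[0,1]$,
\[
  S(g_t^\eps)-S(g_t)\to a(t)b(t)I(t),\qquad I(t)=\frac14\int_M\chi^2\,|dx_1\wedge dx_2\wedge dx_3|_{g_t}^2\,\mu_{g_t}>0 .
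\]
Take $b=(s_t-S(g_t))/I$, and let $a=1$ on the support of $b$. If $b$ vanishes near $0$ and $1$, we can let $a$ vanish at $0$ and $1$ too.
\end{proof}

\begin{thm}\label{thm:dist}
Let $F$ be heavy. Then $\iota(\M)$ is dense in $(\M\times\R,D_F)$, and
\[
  d_F(g_0,g_1)\ge D_F\big(\iota(g_0),\iota(g_1)\big)\qquad\text{for all }g_0,g_1\in\M .
\]
If \eqref{W} holds, this is an equality.
\end{thm}

\begin{proof}
Density follows from Lemma \ref{lem:hidden}, applied to constant paths. Taking $p=\ip{E_g}h$ and using \eqref{eq:N} gives $\Ncal_g(h,dS_g(h))\le\|h\|_{F,g}$, which proves the inequality.

Assume \eqref{W}, and let $(g_t,s_t)$ join $\iota(g_0)$ to $\iota(g_1)$. After reparametrization, it is constant near both ends. Take $g_t^\eps$ from Lemma \ref{lem:hidden}. By Lemma \ref{lem:inf}(2) and Proposition \ref{prop:sharp},
\[
  d_F(g_0,g_1)\le\int_0^1\Ncal_{g_t^\eps}\Big((g_t^\eps)',\frac d{dt}S(g_t^\eps)\Big)\,dt .
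\]
The integrands are uniformly bounded. Moreover, $\Ncal_g(h,\sigma)$ is upper semicontinuous under uniform convergence of $(g,h,\sigma)$, since a competitor $p$ remains one after adding a small constant. By Fatou's lemma, $d_F(g_0,g_1)$ is at most the length of $(g_t,s_t)$.
\end{proof}

For $F=(1+\alpha|E|^2)|H|^2$, Lemma \ref{lem:N}(2) shows that the optimal $p$ is constant. Hence
\begin{equation}\label{eq:warped}
  \Ncal_g(h,\sigma)^2=\|h\|_g^2+\frac{\alpha\sigma^2}{\Vol(g)},
\end{equation}
as stated in the introduction.

\subsection{Proof of the main result}

It remains to compare $D_F$ with the product distance, including near volume zero.

\begin{lem}\label{lem:compare}
There is a constant $C$, depending only on $F$, such that $D=D_F((g_0,s_0),(g_1,s_1))$ always satisfies
\begin{gather*}
  d(g_0,g_1)\le CD,\qquad |s_1-s_0|\le CD\big(\sqrt{\Vol(g_0)}+D\big),\\
  D\le C\big(d(g_0,g_1)+\sqrt{|s_1-s_0|}\big).
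\end{gather*}
\end{lem}

\begin{proof}
Since $N$ is a norm on a finite-dimensional space, $\Ncal$ is uniformly equivalent to the metric \eqref{eq:warped} with $\alpha=1$. We may therefore work with the latter.

The first inequality is clear. Along a path of length $L$, \eqref{eq:vol} gives $\sqrt{\Vol(g_t)}\le\sqrt{\Vol(g_0)}+\frac{\sqrt n}4L$. Hence $|s_1-s_0|\le L\big(\sqrt{\Vol(g_0)}+\frac{\sqrt n}4L\big)$, which proves the second.

For the third, let $\delta=\sqrt{|s_1-s_0|}$. Rescale $g_0$ until $\sqrt{\Vol}$ has grown by $\delta$, move $s$ from $s_0$ to $s_1$, and scale back. This path has length at most $(1+8/\sqrt n)\delta$. Then travel from $g_0$ to $g_1$ with $s$ fixed.
\end{proof}

By the lemma, $D_F$ and the product distance on $(\M,d)\times\R$ have the same Cauchy sequences. The inequalities pass to limits, so the identity extends to a homeomorphism between the two completions. By Clarke's theorem, the completion of the product is $\Mfhat\times\R$. Combining this with Theorem \ref{thm:dist}, we have proved the remaining half of the main result.

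\begin{thm}\label{thm:heavy}
Let $F$ be heavy and satisfy \eqref{W}. A sequence $\{g_k\}$ in $\M$ is $d_F$-Cauchy if and only if it is $d$-Cauchy and $S(g_k)$ converges. The map
\[
  \{g_k\}\mapsto\Big(\lim_{k\to\infty}g_k,\ \lim_{k\to\infty}S(g_k)\Big)
\]
induces a homeomorphism from the completion of $(\M,d_F)$ onto $\Mfhat\times\R$. It is an isometry for the continuous extension of $D_F$.
\end{thm}

For weights given by the norm of the full curvature tensor, we obtain the exact range in which Clarke's completion persists as a topological space.

\begin{cor}\label{cor:threshold}
Let $n\ge3$ and $F=\phi(|\Rm|)|H|^2$, where $\phi$ is continuous and $\inf\phi>0$. If $\liminf_{r\to\infty}\phi(r)/r^2=0$, then $d_F=\sqrt{\inf\phi}\;d$. Otherwise, the topology of $d_F$ on $\M$ is strictly finer than that of $d$.
\end{cor}

\begin{proof}
In the first case, \eqref{W} holds because $|R+tW|$ takes all large values when $W\ne0$. Testing on tensors of constant curvature shows that $F$ is light, so Theorem \ref{thm:light} applies. In the second case, $F$ is heavy. Then $S$ is $d_F$-continuous by Theorem \ref{thm:dist} and Lemma \ref{lem:compare}, but it is not $d$-continuous by Lemma \ref{lem:hidden}.
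\end{proof}

\section{Application to superspace}\label{sec:super}

Every $d_F$ is invariant under diffeomorphisms, so it induces a pseudometric
\[
  \bar d_F([g_0],[g_1])=\inf_\varphi d_F(g_0,\varphi^*g_1)
\]
on the space of isometry classes, known as superspace. For the $L^2$ metric, Mio \cite[Thm.~1.1]{Mio} proved that
\begin{equation}\label{eq:mio}
  \inf_\varphi d(g_0,\varphi^*g_1)=\frac4{\sqrt n}\Big|\sqrt{\Vol(g_0)}-\sqrt{\Vol(g_1)}\Big|.
\end{equation}
Thus the associated metric space is a ray. A heavy weight turns this ray into a half-plane.

\begin{thm}
Let $F$ be heavy and satisfy \eqref{W}. Then $\bar d_F([g_0],[g_1])=0$ if and only if $\Vol(g_0)=\Vol(g_1)$ and $S(g_0)=S(g_1)$.

If $F=(1+\alpha|E|^2)|H|^2$, then $\bar d_F([g_0],[g_1])$ is the distance between the points $\big(\sqrt{\Vol(g_i)},S(g_i)\big)$ in the Grushin half-plane
\[
  \Big(\{(r,s)\mid r>0\},\ \ \frac{16}n\,dr^2+\frac\alpha{r^2}\,ds^2\Big).
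\]
\end{thm}

\begin{proof}
Both $\Vol$ and $S$ are invariant under diffeomorphisms. So the first statement follows from Theorem \ref{thm:dist}, Lemma \ref{lem:compare} and \eqref{eq:mio}.

For the second, \eqref{eq:vol} and \eqref{eq:warped} show that $(g,s)\mapsto(\sqrt{\Vol(g)},s)$ does not increase lengths. This gives the lower bound. Conversely, a path in the half-plane between the two points lifts to a path $(\lambda_tg_0,s_t)$ of the same length, with constants $\lambda_t>0$. It starts at $\iota(g_0)$ and ends at $(\lambda_1g_0,S(g_1))$, where $\Vol(\lambda_1g_0)=\Vol(g_1)$. By \eqref{eq:mio} and Lemma \ref{lem:compare}, this endpoint is a $D_F$-limit of points $\iota(\varphi^*g_1)$. Theorem \ref{thm:dist} now gives the upper bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHM} M.~Bauer, P.~Harms and P.~W.~Michor, \emph{Sobolev metrics on the manifold of all Riemannian metrics}, J. Differential Geom. \textbf{94} (2013), 187--208.

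\bibitem{Burnett} G.~A.~Burnett, \emph{The high-frequency limit in general relativity}, J. Math. Phys. \textbf{30} (1989), 90--96.

\bibitem{Cav} N.~Cavallucci, \emph{The $L^2$-completion of the space of Riemannian metrics is CAT(0): a shorter proof}, arXiv:2208.05809.

\bibitem{CS} N.~Cavallucci and Z.~Su, \emph{The metric completion of the space of vector-valued one-forms}, arXiv:2302.06840.

\bibitem{thesis} B.~Clarke, \emph{The completion of the manifold of Riemannian metrics with respect to its $L^2$ metric}, Ph.D. thesis, University of Leipzig, 2009, arXiv:0904.0159.

\bibitem{completion} B.~Clarke, \emph{The completion of the manifold of Riemannian metrics}, J. Differential Geom. \textbf{93} (2013), 203--268.

\bibitem{cat0} B.~Clarke, \emph{Geodesics, distance, and the CAT(0) property for the manifold of Riemannian metrics}, Math. Z. \textbf{273} (2013), 55--93.

\bibitem{CR} B.~Clarke and Y.~A.~Rubinstein, \emph{Conformal deformations of the Ebin metric and a generalized Calabi metric on the space of Riemannian metrics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{30} (2013), 251--274.

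\bibitem{Dac} B.~Dacorogna, \emph{Direct methods in the calculus of variations}, 2nd ed., Springer, 2008.

\bibitem{Ebin} D.~G.~Ebin, \emph{The manifold of Riemannian metrics}, Proc. Sympos. Pure Math. \textbf{15}, Amer. Math. Soc., 1970, 11--40.

\bibitem{Lenze} D.~Lenze, \emph{Isometries of the Ebin metric}, arXiv:2512.06958.

\bibitem{Lohkamp} J.~Lohkamp, \emph{Curvature $h$-principles}, Ann. of Math. \textbf{142} (1995), 457--498.

\bibitem{MM} P.~W.~Michor and D.~Mumford, \emph{Riemannian geometries on spaces of plane curves}, J. Eur. Math. Soc. \textbf{8} (2006), 1--48.

\bibitem{Mio} W.~Mio, \emph{The metric quotient of the Ebin distance by diffeomorphisms is a ray}, arXiv:2612.03599.

\bibitem{Nash} J.~Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. \textbf{60} (1954), 383--396.

\bibitem{Shah} J.~Shah, \emph{$H^0$ type Riemannian metrics on the space of planar curves}, arXiv:math/0510192.

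\end{thebibliography}

\end{document}
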